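\documentclass[leqno,10pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm,esint,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\omu}{\omega_{\mathsf{u}}}
\newcommand{\omx}{\omega_{\mathsf{x}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tail}{Tail}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of partial regularity for local-nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65; Secondary 35R11, 35J47}

\begin{document}

\begin{abstract}
We give a short proof of the partial regularity theorems of Antonini and Baroni for quasilinear local-nonlocal systems. We write the nonlocal term as the divergence of an $L^p$ field with $p>2$. A single comparison estimate then gives the regularity of both the solution and its gradient.
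\end{abstract}

\maketitle

\section{Introduction}

Operators such as $-\Delta+(-\Delta)^s$, with $s\in(0,1)$, describe a diffusion interrupted by jumps. For scalar equations their regularity theory is well developed; see \cite{AAC,BDVV,SVWZ} for linear problems and \cite{BKL,DM,GK} for quasilinear ones. A guiding principle, made systematic by De Filippis \& Mingione \cite{DM}, is that the local operator prevails at small scales, so that solutions should be as regular as those of the local problem.

For systems the local problem already has singular solutions. One can only expect regularity outside a small closed set, as in the theorems of Giusti \& Miranda \cite{GM} and Morrey \cite{Mor}. Purely nonlocal systems were studied by De Filippis, Mingione \& Nowak \cite{DMN}. The mixed case is due to Antonini \& Baroni \cite{AB}, who obtained partial regularity results ranging from BMO to $C^{1,\beta}$ for a nonlocal term that is neither regular nor coercive. The purpose of this paper is to prove their theorems by a much shorter argument.

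\medskip

Let $n\ge2$, $N\ge1$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be open. We consider the system
\begin{equation}\label{eq}
-\dv\big(A(x,u)Du\big)+Q_\Phi u=f\qquad\text{in }\Omega .
\end{equation}
The Carath\'eodory map $A:\Omega\times\R^N\to\R^{nN\times nN}$ satisfies, for some $\Lambda\geq1$,
\begin{equation}\label{ell}
\langle A(x,z)\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2,\qquad |A(x,z)|\le\Lambda .
\end{equation}
The operator $Q_\Phi$ is generated by a map $\Phi:\R^{2n+3N}\to\R^N$ such that, for some $\nu>0$,
\begin{equation}\label{growth}
|\Phi(x,y,v,w,t)|\le\nu|t| .
\end{equation}
Let $L^1_{2s}$ be the space of maps $v:\R^n\to\R^N$ with $(1+|x|)^{-n-2s}v\in L^1(\R^n)$. A weak solution of \eqref{eq} is a map $u\in W^{1,2}_\loc(\Omega;\R^N)\cap L^1_{2s}$ such that
\begin{multline}\label{weak}
\int_\Omega\langle A(x,u)Du,D\varphi\rangle\,dx
+\int_{\R^n}\int_{\R^n}\Phi\big(x,y,u(x),u(y),u(x)-u(y)\big)\cdot\frac{\varphi(x)-\varphi(y)}{|x-y|^{n+2s}}\,dx\,dy\\
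=\int_\Omega f\cdot\varphi\,dx
\end{multline}
for every $\varphi\in C^\infty_c(\Omega;\R^N)$. We call $\Phi$ \emph{translation invariant} if
\begin{equation}\label{TI}
\Phi(x,y,v,w,t)=\Psi(x-y,t),\qquad |\Psi(h,t)-\Psi(h,t')|\le\nu|t-t'| .
\end{equation}
This includes $\Phi=a(x-y)t$ for a matrix-valued $a$ with $|a|\le\nu$, and in particular the fractional Laplacian. A \emph{modulus} is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

The two model results of \cite{AB} read as follows.

\begin{theorem}[H\"older continuity of solutions]\label{model1}
Let $u$ be a weak solution of \eqref{eq} under \eqref{ell} and \eqref{growth}. Suppose that
\begin{equation}\label{cont}
|A(x,v)-A(y,w)|\le\Lambda\,\omega\big(|x-y|+|v-w|\big)
\end{equation}
for a modulus $\omega$, and that $f\in L^{n/(2-\beta)}_\loc(\Omega;\R^N)$ for some $\beta\in(0,1)$. Then
\[
\Omega_u=\Big\{x\in\Omega:\ \lim_{r\to0}r^{2-n}\int_{B_r(x)}|Du|^2\,dy=0\Big\}
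\]
is open and $u\in C^{0,\beta}_\loc(\Omega_u;\R^N)$. If $n\ge3$, then $\dim_{\mathcal H}(\Omega\setminus\Omega_u)\le n-2-\zeta$ for some $\zeta>0$. If $n=2$, or if $A$ does not depend on $u$, then $\Omega_u=\Omega$.
\end{theorem}

\begin{theorem}[H\"older continuity of the gradient]\label{model2}
Suppose in addition that $\omega(r)=r^\beta$ and $f\in L^{n/(1-\beta)}_\loc(\Omega;\R^N)$. Then
\[
u\in C^{1,\min\{\beta,2(1-s)\}}_\loc(\Omega_u;\R^N).
\]
If $\Phi$ is translation invariant, then $u\in C^{1,\beta}_\loc(\Omega_u;\R^N)$.
\end{theorem}

We also prove the finer results of \cite[Section 2]{AB}, with their local estimates. The argument gives slightly more than is stated there. The symmetry conditions on $\Phi$ and $a$ are not needed, the map $\Psi$ in \eqref{TI} may be nonlinear, and $\zeta$ does not depend on $\nu$.

\subsection*{Outline of the proof}
The proof in \cite{AB} has four parts. First, a Caccioppoli inequality, a reverse H\"older inequality with tails and an exit-time argument in the manner of \cite{BKL} give $Du\in L^{2+\zeta}_\loc$. Second, a blow-up and a harmonic approximation lemma, with separate regimes for small and large $f$, give the decay of an excess of $u$. Third, another comparison scheme treats $Du$. Fourth, an induction on the H\"older exponent removes the threshold $2(1-s)$.

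We replace the first part by one observation. The nonlocal form has order $2s$, and the spare $2-2s$ derivatives can be traded for integrability. For $u\in W^{1,2}$ the form is therefore bounded on test functions in $W^{1,p'}$, for some $p>2$ (Lemma \ref{key}). It follows that on every ball $u$ solves a \emph{local linear} system
\[
\dv(\sA Du-G)=0,\qquad \sA=A(\cdot,u(\cdot)),\quad G\in L^p .
\]
Higher integrability is now the classical estimate of Meyers \cite{Mey}. No smallness of the nonlocal term is required at this stage.

We then freeze the coefficients once. The resulting decay estimate (Proposition \ref{decay}) is the one for a local system whose coefficients have the extra oscillation $\nu r^{2-2s}$. The tail causes no loss, because it obeys the same recursion as the excess of the gradient. This estimate replaces the other three parts, since every regularity statement follows by iterating or summing it.

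Several ingredients come from earlier work. Freezing coefficients with the help of higher integrability is the direct method of Giaquinta \& Giusti \cite{GG}. Excess functionals with a weighted tail appear in \cite{DM,DMN,AB}, and the case $p=2$ of Lemma \ref{key} is contained in the gradient comparison of \cite[Section 7]{AB}. Measuring the solution and the test function in different norms is how self-improvement is proved for purely nonlocal equations in \cite{ABES,Sch}. Affine maps are subtracted inside the tail in \cite{KNS,AB}, and the summation of excesses is standard in nonlinear potential theory \cite{KM}. No result of \cite{AB} is used below.

\subsection*{Plan of the paper}
Section \ref{s:main} contains the detailed statements and Section \ref{s:prelim} the classical tools. In Section \ref{s:nonlocal} we reduce \eqref{eq} to a local system, and in Section \ref{s:decay} we prove the decay estimate. Sections \ref{s:reg} and \ref{s:grad} deduce the regularity of $u$ and of $Du$. Section \ref{s:full} deals with coefficients independent of $u$. The appendix, which is not needed for any regularity statement, rewrites two of the estimates in the form they have in \cite{AB}.

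\section{Main results}\label{s:main}

From now on $u$ is a weak solution of \eqref{eq}, conditions \eqref{ell} and \eqref{growth} hold, and
\[
f\in L^\chi_\loc(\Omega;\R^N),\quad \chi>\frac{2n}{n+2},\qquad |A(x,v)-A(x,w)|\le\Lambda\,\omu(|v-w|)
\]
for a modulus $\omu$. We put $\data=\{n,N,s,\Lambda,\chi\}$ and $\sigma=2-2s$. We write $(g)_B$ for the mean of $g$ on a ball $B$, and
\[
\|g\|_{q;B}=\Big(\fint_B|g|^q\,dy\Big)^{1/q}
\]
for the averaged norm. For $B=B_r(x)\Subset\Omega$ we set
\begin{gather*}
e(x,r)=\|Du\|_{2;B},\qquad E(x,r)=\|Du-(Du)_B\|_{2;B},\qquad F(x,r)=r\|f\|_{\chi;B},\\
T(x,r)=\nu r\int_{\R^n\setminus B}\frac{|u(y)-(u)_B|}{|y-x|^{n+2s}}\,dy,\qquad
\Theta(x,r)=\sup_{z\in\R^N}\big\|A(\cdot,z)-(A(\cdot,z))_B\big\|_{1;B}.
\end{gather*}
In the notation of \cite{AB}, $T=\nu r^{1-2s}\Tail(u-(u)_B;B)$. The datum $f$ is measured by
\[
\bI_\lambda(x,R)=\int_0^R r^\lambda\|f\|_{\chi;B_r(x)}\frac{dr}{r},\qquad
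\bM_\lambda(B)=\sup_{B_r(x)\subset B}r^\lambda\|f\|_{\chi;B_r(x)} .
\]
If $f$ lies in the Marcinkiewicz space $\mathcal M^{n/\lambda}\supset L^{n/\lambda}$ with $0<\lambda<2$, we choose $\chi\in(2n/(n+2),n/\lambda)$. The layer-cake formula then gives
\begin{equation}\label{marc}
\bM_\lambda(B)\le c\,\|f\|_{\mathcal M^{n/\lambda}(B)} .
\end{equation}

A condition on $(x,r)$ holds \emph{at small scales} if every compact set $\mathcal K\subset\Omega$ admits $r_{\mathcal K}>0$ such that it holds for $x\in\mathcal K$ and $r\le r_{\mathcal K}$. In the estimates below, $x_0$ is any point of $\Omega_u$ and $B_R=B_R(x_0)$. The radius $R$ is any number below a threshold $R_0(x_0)\in(0,1]$, and $c$ depends only on $\data$ and $\beta$.

\begin{theorem}[Partial regularity of solutions]\label{thm:u}
There are $\zeta,\delta_0\in(0,1)$ depending on $\data$, and $\varepsilon_0\in(0,1)$ depending also on $\omu$, with the following property. Suppose that $\Theta(x,r)\le\delta_0$ and $rF(x,r)\le\varepsilon_0$ at small scales. Then there is an open set $\Omega_u\subset\Omega$ with
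\[
\Omega_u=\Omega\quad\text{if }n=2,\qquad \mathcal H^{n-2-\zeta}(\Omega\setminus\Omega_u)=0\quad\text{if }n\ge3,
\]
on which the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $u\in BMO_\loc(\Omega_u)$.
\item If $rF(\cdot,r)\to0$ locally uniformly as $r\to0$, then $u\in VMO_\loc(\Omega_u)$, and $\Omega_u$ coincides with $\Omega_0:=\{x\in\Omega:\lim_{r\to0}re(x,r)=0\}$.
\item If $\bI_2(\cdot,r)\to0$ locally uniformly as $r\to0$, then $u\in C^0(\Omega_u)$.
\item For $\beta\in(0,1)$ there is $\delta_\beta=\delta_\beta(\data,\beta)>0$ such that, if $\Theta\le\delta_\beta$ at small scales and $\bM_{2-\beta}(B)<\infty$ for all balls $B\Subset\Omega$, then $u\in C^{0,\beta}_\loc(\Omega_u)$ and
\begin{equation}\label{est:hold}
[u]_{C^{0,\beta}(B_{R/2})}\le c\,R^{1-\beta}(e+T)(x_0,R)+c\,\bM_{2-\beta}(B_R).
\end{equation}
\end{enumerate}
\end{theorem}

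For the gradient we need a second modulus $\omx$, with
\begin{equation}\label{dini}
|A(x,z)-A(y,z)|\le\Lambda\,\omx(|x-y|),\qquad\int_0^1\big(\omx(r)+\omu(r)\big)\frac{dr}r<\infty .
\end{equation}

\begin{theorem}[Partial regularity of the gradient]\label{thm:Du}
Assume \eqref{dini}, and suppose that every compact set $\mathcal K\subset\Omega$ admits $r>0$ with $\sup_{\mathcal K}\bI_1(\cdot,r)<\infty$. Then Theorem \ref{thm:u}\textup{(ii)} applies, and the following statements hold on the same set $\Omega_u$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $Du\in L^\infty_\loc(\Omega_u)$, and
\begin{equation}\label{est:lip}
\|Du\|_{L^\infty(B_{R/2})}\le c\,(e+T)(x_0,R)+c\sup_{B_{R/2}}\bI_1(\cdot,R).
\end{equation}
\item If $\bI_1(\cdot,r)\to0$ locally uniformly as $r\to0$, then $Du\in C^0(\Omega_u)$.
\item Let $\omx(r)=\omu(r)=r^\beta$ with $\beta\in(0,1)$, and let $\bM_{1-\beta}(B)<\infty$ for all balls $B\Subset\Omega$. Put $\gamma=\beta$ if $\Phi$ is translation invariant and $\gamma=\min\{\beta,\sigma\}$ otherwise. Then $Du\in C^{0,\gamma}_\loc(\Omega_u)$ and, with $L=\|Du\|_{L^\infty(B_R)}$,
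\begin{equation}\label{est:c1}
[Du]_{C^{0,\gamma}(B_{R/2})}\le c\,R^{-\gamma}\big[(E+T)(x_0,R)+\nu R^\sigma L\big]+c\,(1+L^\beta)L+c\,\bM_{1-\beta}(B_R).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Full regularity]\label{thm:full}
If $A(x,u)\equiv A(x)$, then Theorems \ref{thm:u} and \ref{thm:Du} hold with $\Omega_u=\Omega$, and the threshold $R_0(x_0)$ can be chosen independently of $u$ and $f$.
\end{theorem}

Condition \eqref{cont} gives $\Theta(x,r)\le\Lambda\omega(2r)$. Moreover, $rF(x,r)\le r^\beta\bM_{2-\beta}(B_r(x))$ and $\bI_1(x,r)\le\beta^{-1}r^\beta\bM_{1-\beta}(B_r(x))$. In view of \eqref{marc}, the three theorems above contain Theorems \ref{model1} and \ref{model2}. They correspond to Theorems 2.1--2.4, 2.5--2.8 and 2.9 of \cite{AB}, respectively.

\section{Notation and preliminary results}\label{s:prelim}

The letter $c$ denotes constants depending on $\data$ and on the exponents $\alpha,\beta$ in use, but never on $\nu$. Further dependence is displayed. We write $p'=p/(p-1)$ and $\Delta_hg=g(\cdot+h)-g$.

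\subsection{Three classical facts}
The following results can be found in \cite[Chapters III and IV]{Gia}.
\begin{enumerate}[label=(C\arabic*),leftmargin=2.8em]
\item If $\bar\sA$ is constant and satisfies \eqref{ell}, and $w\in W^{1,2}(B_r;\R^N)$ solves $\dv(\bar\sA Dw)=0$ in $B_r$, then for $\varrho\le r$
\[
\|Dw\|_{2;B_\varrho}\le c\|Dw\|_{2;B_r},\qquad
\|Dw-(Dw)_{B_\varrho}\|_{2;B_\varrho}\le c\,\frac\varrho r\,\|Dw-(Dw)_{B_r}\|_{2;B_r}.
\]
\item If $0<\gamma<1$ and $\|g-(g)_{B_r(x)}\|_{2;B_r(x)}\le Hr^\gamma$ for all $x\in B_{R/2}$ and $r\le R/2$, then $[g]_{C^{0,\gamma}(B_{R/2})}\le c(n,\gamma)H$.
\item If $g\in L^1_\loc(\Omega)$ and $0<\lambda<n$, then $\lim_{r\to0}r^{-\lambda}\int_{B_r(x)}|g|\,dy=0$ for $\mathcal H^\lambda$-almost every $x\in\Omega$.
\end{enumerate}

\subsection{Meyers' estimate}
We recall the estimate of \cite{Mey} for local linear systems, together with its standard proof.

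\begin{lemma}\label{meyers}
There is $p_0=p_0(n,N,\Lambda)>2$ with the following property. Let $2<p\le p_0$, let $\sA$ be measurable and satisfy \eqref{ell}, and let $G\in L^p(B_r;\R^{nN})$. If $v\in W^{1,2}(B_r;\R^N)$ solves $\dv(\sA Dv-G)=0$ in $B_r$, then
\[
\|Dv\|_{p;B_{r/2}}\le c\|Dv\|_{2;B_r}+c\|G\|_{p;B_r}.
\]
\end{lemma}

\begin{proof}
Let $r=1$ and $(v)_{B_1}=0$, and extend $\sA$ by the identity outside $B_1$. Put $w=\eta v$, where $\eta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. For $\varphi\in C_c^\infty(\R^n;\R^N)$, testing with $\eta(\varphi-(\varphi)_{B_1})$ gives
\[
\int\langle\sA Dw,D\varphi\rangle=\int\langle\eta G+\sA(v\otimes D\eta),D\varphi\rangle+\int\big\langle G-\sA Dv,(\varphi-(\varphi)_{B_1})\otimes D\eta\big\rangle .
\]
Take $p_0$ with $1/2-1/p_0\le1/n$. By the Sobolev--Poincar\'e inequality, the right side is at most $cS\|D\varphi\|_{L^{p'}(B_1)}$, where $S=\|Dv\|_{2;B_1}+\|G\|_{p;B_1}$. By the Hahn--Banach theorem, $\dv(\sA Dw-H)=0$ in $\R^n$ for some $H$ that vanishes outside $B_1$ and has $\|H\|_{L^p}\le cS$.

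Let $\Pi$ be the orthogonal projection of $L^2(\R^n;\R^{nN})$ onto gradients. Then $Dw$ is a fixed point of
\[
V\mapsto\Pi\big[(I-\Lambda^{-3}\sA)V+\Lambda^{-3}H\big],
\]
and \eqref{ell} gives $|(I-\Lambda^{-3}\sA)\xi|^2\le(1-\Lambda^{-4})|\xi|^2$. The entries of $\Pi$ are products of Riesz transforms, so $\Pi$ is bounded on $L^4$. By the Riesz--Thorin theorem, its norm on $L^p$ tends to $1$ as $p\downarrow2$. For $p_0$ close to $2$ the map is thus a contraction for both the $L^2$ and the $L^p$ norm. Hence its unique fixed point in $L^2$ lies in $L^p$, and $\|Dw\|_{L^p}\le c\|H\|_{L^p}$.
\end{proof}

We now fix $p=p(\data)\in(2,3)$ so close to $2$ that
\begin{equation}\label{p}
p\le p_0,\qquad\theta:=n\Big(\frac12-\frac1p\Big)<\min\{1,\sigma\},\qquad\frac1\chi<\frac1p+\frac1n .
\end{equation}
We put $\zeta=p-2$ and define $q$ by $1/q=1/2-1/p$.

\subsection{Sequences}
All our iterations are instances of the following lemma.

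\begin{lemma}\label{seq}
Let $\tau,\alpha\in(0,1)$ with $\tau^\alpha\le1/2$, and let $a_j,b_j\ge0$ satisfy $a_{j+1}\le\tau^\alpha a_j+b_j$ for $j\ge0$. Then
\begin{equation}\label{seq1}
a_j\le\tau^{\alpha j}a_0+\sum_{i<j}\tau^{\alpha(j-1-i)}b_i,\qquad\sum_{j=k}^la_j\le2a_k+2\sum_{j=k}^{l-1}b_j .
\end{equation}
Consequently, if $(b_j)$ is bounded, tends to zero, or is summable, then the same is true of $(a_j)$. These implications preserve uniformity in a parameter, provided $a_0$ and the $b_j$ are uniformly bounded. If $b_j\le b\,\tau^{\gamma j}$ with $\gamma<\alpha$, then $a_j\le c(\tau,\alpha,\gamma)(a_0+b)\tau^{\gamma j}$.
\end{lemma}

\begin{proof}
The first inequality follows by induction, and the second by summing the hypothesis and reabsorbing. The other assertions follow directly from \eqref{seq1}.
\end{proof}

Let $r_j=\tau^jr_0$ with $\tau\le1/4$. The intervals $(r_j,2r_j)$ are disjoint, so for $\lambda\in\{1,2\}$ and any nondecreasing $m\geq0$
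\begin{equation}\label{sums}
\sum_{j\ge k}r_j^{\lambda-1}F(x,r_j)\le c\,\bI_\lambda(x,2r_k),\qquad\sum_{j\ge k}m(r_j)\le c\int_0^{2r_k}m(r)\frac{dr}r .
\end{equation}

\section{The nonlocal term and higher integrability}\label{s:nonlocal}

The next lemma is the main point of the paper. It measures $v$ in $W^{1,2}$, but the test function only in $W^{1,p'}$, where $p'<2$.

\begin{lemma}[The nonlocal form is of lower order]\label{key}
Let $B=B_r(x)$ and let $v\in W^{1,2}(B;\R^N)\cap L^1_{2s}$ with $(v)_B=0$. Then, for every $\varphi\in C_c^\infty(B_{r/2}(x);\R^N)$,
\begin{multline*}
J(v,\varphi):=\int_{\R^n}\int_{\R^n}\frac{|v(y)-v(z)|\,|\varphi(y)-\varphi(z)|}{|y-z|^{n+2s}}\,dy\,dz\\
\le c\,|B|\Big(r^\sigma\|Dv\|_{2;B}+r\int_{\R^n\setminus B}\frac{|v(y)|}{|y-x|^{n+2s}}\,dy\Big)\|D\varphi\|_{p';B}.
\end{multline*}
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1(0)$. Let $w\in W^{1,2}(\R^n;\R^N)$ be an extension of $v|_B$ with $\|w\|_{W^{1,2}}\le c\|Dv\|_{2;B}$. The Gagliardo--Nirenberg inequality gives
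\[
\|\Delta_hw\|_{L^p}\le c\|\Delta_hw\|_{L^2}^{1-\theta}\|D\Delta_hw\|_{L^2}^\theta\le c\min\{|h|,1\}^{1-\theta}\|Dv\|_{2;B}.
\]
We also have $\|\Delta_h\varphi\|_{L^{p'}}\le c\min\{|h|,1\}\|D\varphi\|_{p';B}$. By H\"older's inequality,
\[
J(w,\varphi)\le\int_{\R^n}\|\Delta_hw\|_{L^p}\|\Delta_h\varphi\|_{L^{p'}}\frac{dh}{|h|^{n+2s}}
\le c\|Dv\|_{2;B}\|D\varphi\|_{p';B}\int_{\R^n}\frac{\min\{|h|,1\}^{2-\theta}}{|h|^{n+2s}}\,dh .
\]
The last integral is finite because $\theta<2-2s$.

Next, $v-w$ vanishes in $B$ and $\varphi$ vanishes outside $B_{1/2}$. Only pairs with one point in $B_{1/2}$ and the other outside $B$ contribute to $J(v-w,\varphi)$, so
\[
J(v-w,\varphi)\le c\|\varphi\|_{L^1}\int_{\R^n\setminus B}\frac{|v|+|w|}{|y|^{n+2s}}\,dy
\le c\|D\varphi\|_{p';B}\Big(\int_{\R^n\setminus B}\frac{|v|}{|y|^{n+2s}}\,dy+\|Dv\|_{2;B}\Big).
\]
Adding the two bounds concludes the proof.
\end{proof}

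In general we apply the lemma to $u$ minus a constant. For translation invariant $\Phi$ we may subtract an affine map instead. To cover both cases we use a parameter $\kappa\in\{0,1\}$, where \emph{$\kappa=1$ is allowed only if \eqref{TI} holds and $s>1/2$}. For $B=B_r(x)\Subset\Omega$ we put
\begin{gather*}
\ell_B(y)=(u)_B+\kappa\,(Du)_B(y-x),\\
d_\kappa(x,r)=\|Du-D\ell_B\|_{2;B},\qquad T_\kappa(x,r)=\nu r\int_{\R^n\setminus B}\frac{|u-\ell_B|}{|y-x|^{n+2s}}\,dy .
\end{gather*}
Thus $d_0=e$, $T_0=T$ and $d_1=E$. The value $\kappa=1$ will be used only at the end of Section \ref{s:grad}. We write $\sA(y)=A(y,u(y))$.

\begin{proposition}[Reduction to a local system]\label{local}
Let $B_r=B_r(x)\Subset\Omega$. There is $G\in L^p(B_{r/2};\R^{nN})$ such that
\begin{equation}\label{G}
\dv(\sA Du-G)=0\ \text{ in }B_{r/2},\qquad\|G\|_{p;B_{r/2}}\le c\,\big(\nu r^\sigma d_\kappa+T_\kappa+F\big)(x,r).
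\end{equation}
Moreover $Du\in L^p_\loc(\Omega)$, and
\begin{equation}\label{high}
\|Du\|_{p;B_{r/4}}\le c\,e(x,r)+c\|G\|_{p;B_{r/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(B_{r/2};\R^N)$ and $v=u-\ell_{B_r}$. We claim that the double integral in \eqref{weak} is at most $\nu J(v,\varphi)$ in modulus. For $\kappa=0$ this is \eqref{growth}. For $\kappa=1$, put $\xi=D\ell_{B_r}$. Then
\[
\int_{\R^n}\int_{\R^n}\Psi\big(y-z,\xi(y-z)\big)\cdot\frac{\varphi(y)-\varphi(z)}{|y-z|^{n+2s}}\,dy\,dz
=\int_{\R^n}\Psi(h,\xi h)\cdot\Big(\int_{\R^n}\Delta_h\varphi\,dz\Big)\frac{dh}{|h|^{n+2s}}=0 .
\]
Fubini's theorem applies because $\int|h|\min\{|h|,1\}|h|^{-n-2s}dh<\infty$ for $1/2<s<1$. Subtracting this identity and using \eqref{TI} proves the claim.

By \eqref{p} and Sobolev's inequality, $|\int f\cdot\varphi|\le c|B_r|F(x,r)\|D\varphi\|_{p';B_r}$. So \eqref{weak} and Lemma \ref{key} give
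\[
\Big|\fint_{B_{r/2}}\langle\sA Du,D\varphi\rangle\,dy\Big|\le c\,\big(\nu r^\sigma d_\kappa+T_\kappa+F\big)(x,r)\,\|D\varphi\|_{p';B_{r/2}} .
\]
The Hahn--Banach theorem yields \eqref{G}, and Lemma \ref{meyers} yields \eqref{high}.
\end{proof}

We need only one property of the tail.

\begin{lemma}[Recursion for the tail]\label{tail}
Let $B_r(x)\Subset\Omega$, $|x'-x|\le r/2$ and $0<\tau\le1/2$. Then
\[
T_\kappa(x',\tau r)\le c_*\tau\,T_\kappa(x,r)+c\,\tau^{-n-1}\nu r^\sigma d_\kappa(x,r),
\]
where $c_*=1$ if $x'=x$ and $c_*=2^{n+2}$ otherwise.
\end{lemma}

\begin{proof}
Write $B=B_r(x)$, $B'=B_{\tau r}(x')\subset B$, $v=u-\ell_B$ and $d=d_\kappa(x,r)$. By Poincar\'e's inequality, $\|v\|_{2;B}\le crd$. Therefore
\[
|\ell_{B'}-\ell_B|(y)=\big|(v)_{B'}+\kappa(Dv)_{B'}(y-x')\big|\le c\,\tau^{-n/2}d\,\big(r+\kappa|y-x'|\big).
\]
With $dm=|y-x'|^{-n-2s}dy$ we have
\[
\int_{\R^n\setminus B'}|u-\ell_{B'}|\,dm\le\int_{\R^n\setminus B}|v|\,dm+\int_{B\setminus B'}|v|\,dm+\int_{\R^n\setminus B'}|\ell_{B'}-\ell_B|\,dm .
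\]
In the first integral on the right, $|y-x'|\ge|y-x|/2$. The other two are at most $c\,\tau^{-n-2}r^{1-2s}d$, since $s>1/2$ when $\kappa=1$. We conclude by multiplying by $\nu\tau r$.
\end{proof}

\section{Comparison and excess decay}\label{s:decay}

We introduce the oscillation of the coefficients and an error term:
\[
\mu(x,r)=\big\|\sA-(\sA)_{B_r(x)}\big\|_{q;B_r(x)},\qquad\cR=\mu e+\nu r^\sigma d_\kappa+F .
\]

\begin{proposition}[Excess decay]\label{decay}
For every $\alpha\in(0,1)$ there are $\tau\in(0,1/4]$ and $K,c_1\ge1$, depending on $\data$ and $\alpha$, such that $\tau^\alpha\le1/2$ and the quantities
\[
X=E+KT_\kappa,\qquad Z=r\,(e+KT_\kappa)
\]
satisfy, whenever $B_r(x)\Subset\Omega$,
\begin{align}
X(x,\tau r)&\le\tfrac12\tau^\alpha X(x,r)+c_1\cR(x,r),\label{X}\\
Z(x,\tau r)&\le\tfrac12\tau^\alpha Z(x,r)+c_1r\,\cR(x,r).\label{Z}
\end{align}
\end{proposition}

\begin{proof}
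We omit the centre $x$, and also the radius when it equals $r$. The constant tensor $\bar\sA=(\sA)_{B_r}$ satisfies \eqref{ell}. Let $w\in u+W^{1,2}_0(B_{r/4};\R^N)$ solve $\dv(\bar\sA Dw)=0$. By \eqref{G},
\[
\dv\big(\bar\sA(Du-Dw)\big)=\dv\big((\bar\sA-\sA)Du+G\big)\qquad\text{in }B_{r/4}.
\]
We test with $u-w$ and use H\"older's inequality, \eqref{high}, \eqref{G} and $\mu\le2\Lambda$. This gives
\[
\|Du-Dw\|_{2;B_{r/4}}\le c\,\mu\|Du\|_{p;B_{r/4}}+c\|G\|_{p;B_{r/2}}\le c\,(\cR+T_\kappa).
\]
By (C1) and the triangle inequality, there is $c_0=c_0(\data)$ such that, for every $\tau\le1/4$,
\[
E(\tau r)\le c_0\tau E+c_0\tau^{-n/2}(\cR+T_\kappa),\qquad e(\tau r)\le c_0e+c_0\tau^{-n/2}(\cR+T_\kappa).
\]
Put $K=\tau^{-1-n/2}$, so that $\tau^{-n/2}T_\kappa=\tau KT_\kappa$. Lemma \ref{tail} gives $KT_\kappa(\tau r)\le\tau KT_\kappa+c(\tau)\cR$. Adding this to each of the two inequalities, we obtain
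\[
X(\tau r)\le(c_0+1)\tau X+c(\tau)\cR,\qquad Z(\tau r)\le(c_0+1)\tau Z+c(\tau)\,r\cR .
\]
It remains to choose $\tau\le1/4$ with $(c_0+1)\tau\le\tau^\alpha/2\le1/4$.
\end{proof}

Given a ball $B_R(x_0)$ and a point $x\in B_{R/2}(x_0)$, we shall write
\[
r_j=\tau^jR/2,\qquad e_j=e(x,r_j),\qquad X_j=X(x,r_j),
\]
and similarly for the other quantities. If $\kappa=0$ and $\nu R^\sigma\le1$, then Lemma \ref{tail} shows that
\begin{equation}\label{start}
e_0+X_0+Z_0/R\le c_2\,(e+T)(x_0,R),
\end{equation}
with a constant $c_2=c_2(\data,\alpha)$ that we take larger than $2c_1$.

\section{The regular set and the regularity of solutions}\label{s:reg}

In this section $\kappa=0$. Let $B=B_r(x)$ and $z=(u)_B$. Since $|\sA|\le\Lambda$, we have
\[
\mu^q\le c\,\|\sA-(\sA)_B\|_{1;B}\le c\,\big\|\sA-(A(\cdot,z))_B\big\|_{1;B}\le c\,\Theta+c\fint_B\omu(|u-z|)\,dy .
\]
Jensen's and Poincar\'e's inequalities then give
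\begin{equation}\label{mu}
\mu(x,r)^q\le c\,\Theta(x,r)+c\,\omu\big(c\,Z(x,r)\big).
\end{equation}

\begin{proposition}[Persistence of smallness]\label{eps}
For every $\alpha\in(0,1)$ there are $\delta=\delta(\data,\alpha)$ and $\varepsilon=\varepsilon(\data,\alpha,\omu)$ in $(0,1)$ with the following property. Suppose that $B_{2R}(x_0)\Subset\Omega$ and that, for all $B_r(y)\subset B_R(x_0)$,
\begin{gather}
\nu R^\sigma\le\delta,\qquad\Theta(y,r)\le\delta,\label{G1}\\
R\,(e+T)(x_0,R)\le\varepsilon,\qquad rF(y,r)\le\varepsilon.\label{G2}
\end{gather}
Then, for every $x\in B_{R/2}(x_0)$ and $j\ge0$,
\begin{equation}\label{Zrec}
Z_{j+1}\le\tau^\alpha Z_j+c_1r_jF_j .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mu} we can choose $\delta$ and $\varepsilon$ so small that $Z_j\le c_2\varepsilon$ implies $c_1(\mu_j+\nu r_j^\sigma)\le\tau^\alpha/2$. We have $Z_0\le c_2\varepsilon$ by \eqref{start}. Suppose that $Z_j\le c_2\varepsilon$. Since $r\cR\le(\mu+\nu r^\sigma)Z+rF$, inequality \eqref{Z} gives \eqref{Zrec}. Hence $Z_{j+1}\le c_2\varepsilon/2+c_1\varepsilon\le c_2\varepsilon$, and the claim follows by induction.
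\end{proof}

A ball $B_R(x_0)$ satisfying the hypotheses of Proposition \ref{eps} is called \emph{$\alpha$-good}.

\begin{proof}[Proof of Theorem \ref{thm:u}]
Let $\delta_0$ and $\varepsilon_0$ be the constants of Proposition \ref{eps} for $\alpha=1/2$. We define the open set
\[
\Omega_u=\bigcup\big\{B_{R/2}(x_0):\ B_R(x_0)\text{ is $\tfrac12$-good}\big\}.
\]

\emph{Step 1: the singular set.} Let $x_0\in\Omega_0$. The function $\phi(r)=rT(x_0,r)$ is locally bounded for small $r>0$. By Lemma \ref{tail}, $\phi(r/2)\le\phi(r)/4+o(1)$ as $r\to0$, so $\phi(r)\to0$. This proves that
\begin{equation}\label{centre}
\begin{gathered}
\text{if $\Theta\le\delta(\data,\alpha)$ and $rF\le\varepsilon(\data,\alpha,\omu)$ at small scales,}\\
\text{then every sufficiently small ball centred at $x_0\in\Omega_0$ is $\alpha$-good.}
\end{gathered}
\end{equation}
In particular $\Omega_0\subset\Omega_u$. By Proposition \ref{local}, $Du\in L^p_\loc(\Omega)$, and
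\[
\big(re(x,r)\big)^p\le c\,r^{p-n}\int_{B_r(x)}|Du|^p\,dy .
\]
So $\Omega_0=\Omega$ if $n=2$. If $n\ge3$, then (C3) gives $\mathcal H^{n-p}(\Omega\setminus\Omega_0)=0$.

\emph{Step 2: proof of \textup{(i)--(iii)}.} Let $B_R(x_0)$ be $\frac12$-good and let $x\in B_{R/2}(x_0)$. For $r_{j+1}<r\le r_j$, Poincar\'e's inequality gives
\begin{equation}\label{osc}
\|u-(u)_{B_r(x)}\|_{2;B_r(x)}\le c\,re(x,r)\le c\,Z_j .
\end{equation}
We apply Lemma \ref{seq} to \eqref{Zrec}, with $x$ as the parameter. The numbers $r_jF_j$ are uniformly bounded, hence so are the $Z_j$. This proves (i).

Under the hypothesis of (ii), $Z_j\to0$ uniformly in $x$. By \eqref{osc}, $u\in VMO_\loc(\Omega_u)$ and $\Omega_u\subset\Omega_0$.

Under the hypothesis of (iii), the series $\sum r_jF_j$ converges uniformly by \eqref{sums}, and so does $\sum Z_j$. Since $|(u)_{B_{r_{j+1}}(x)}-(u)_{B_{r_j}(x)}|\le cZ_j$, the continuous functions $x\mapsto(u)_{B_{r_j}(x)}$ converge uniformly. Their limit equals $u$ almost everywhere.

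\emph{Step 3: proof of \textup{(iv)}.} Take $\alpha=(1+\beta)/2$ and $\delta_\beta=\delta(\data,\alpha)$. The hypothesis of (ii) holds, so $\Omega_u=\Omega_0$. By \eqref{centre}, every small ball $B_R$ centred in $\Omega_u$ is $\alpha$-good. We have $r_jF_j\le r_j^\beta\bM_{2-\beta}(B_R)$, so \eqref{Zrec}, \eqref{start} and Lemma \ref{seq} give
\[
Z_j\le c\,r_j^\beta\big[R^{1-\beta}(e+T)(x_0,R)+\bM_{2-\beta}(B_R)\big].
\]
Now \eqref{est:hold} follows from \eqref{osc} and (C2).
\end{proof}

\section{Regularity of the gradient}\label{s:grad}

\begin{proof}[Proof of Theorem \ref{thm:Du}]
We have $\Theta(x,r)\le\Lambda\omx(2r)$. By \eqref{sums}, $\bM_1(B)<\infty$ for every ball $B\Subset\Omega$. Hence Theorem \ref{thm:u}(ii) applies, and so does Theorem \ref{thm:u}(iv) with exponent $1/2$.

Fix $x_0\in\Omega_u$, and let $H$ be the $C^{0,1/2}$ seminorm of $u$ on a small ball centred at $x_0$. For $B_r(x)$ inside this ball, $\mu(x,r)$ is at most the oscillation of $\sA$ on $B_r(x)$. Therefore
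\begin{equation}\label{m}
\mu(x,r)+\nu r^\sigma\le m(r):=\Lambda\omx(2r)+\Lambda\omu\big(H\sqrt{2r}\big)+\nu r^\sigma .
\end{equation}
The function $m$ is nondecreasing, and $\int_0^1m(r)\,dr/r<\infty$ by \eqref{dini}. Let $\kappa=0$, let $R$ be small and let $x\in B_{R/2}$. For any fixed $\alpha$, inequality \eqref{X} gives
\begin{equation}\label{Xrec}
X_{j+1}\le\tau^\alpha X_j+b_j,\qquad b_j=c_1\big(m(r_j)e_j+F_j\big).
\end{equation}
The means $\xi_j=(Du)_{B_{r_j}(x)}$ satisfy $|\xi_{j+1}-\xi_j|\le cX_j$ and $|\xi_j|\le e_j\le|\xi_j|+X_j$. Hence
\begin{equation}\label{tele}
|e_l-e_k|\le c\sum_{j=k}^lX_j\qquad\text{for }k\le l .
\end{equation}

\emph{Step 1: boundedness.} Take $\alpha=1/2$. Combining \eqref{tele}, \eqref{Xrec}, \eqref{seq1}, \eqref{sums} and \eqref{start}, we find for every $l$
\[
\max_{j\le l}e_j\le c\,(e+T)(x_0,R)+c\,\bI_1(x,R)+c\Big(\int_0^Rm(r)\frac{dr}r\Big)\max_{j\le l}e_j .
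\]
For small $R$ the last term can be absorbed. Since $|Du(x)|\le\sup_je_j$ at Lebesgue points of $Du$, we obtain \eqref{est:lip}.

\emph{Step 2: continuity.} By Step 1, the $e_j$ are bounded uniformly in $j$ and $x$. Under the hypothesis of (ii), the series $\sum b_j$ converges uniformly in $x$ by \eqref{sums}. By Lemma \ref{seq}, so does $\sum X_j$. Thus the continuous functions $x\mapsto\xi_j$ converge uniformly, and their limit equals $Du$ almost everywhere.

\emph{Step 3: H\"older continuity.} Take $\alpha=(1+\beta)/2$, and let $R\le1$ with $B_R\Subset\Omega_u$. The map $u$ is $L$-Lipschitz on $B_R$, so $\mu_j\le c(1+L^\beta)r_j^\beta$. Hence
\[
\mu_je_j+F_j\le c\,r_j^\gamma P,\qquad P:=(1+L^\beta)L+\bM_{1-\beta}(B_R).
\]
The remaining term of $\cR$ is $\nu r^\sigma d_\kappa$. If $\gamma\le\sigma$, we keep $\kappa=0$ and use
\[
\nu r_j^\sigma e_j\le r_j^\gamma\,\nu R^{\sigma-\gamma}L .
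\]
If $\gamma>\sigma$, then $\Phi$ is translation invariant and $s>1/2$, so we may take $\kappa=1$. In this case $d_\kappa=E\le X$, and the term is absorbed by the first term on the right of \eqref{X} as soon as $c_1\nu R^\sigma\le\tau^\alpha/2$. In both cases,
\[
X_{j+1}\le\tau^\alpha X_j+c\,r_j^\gamma\big(P+\nu R^{\sigma-\gamma}L\big).
\]
We have $T_\kappa(x_0,R)\le T(x_0,R)+c\,\nu R^\sigma L$, so Lemma \ref{tail} gives
\[
X_0\le c\,(E+T)(x_0,R)+c\,\nu R^\sigma L .
\]
By Lemma \ref{seq}, $X_j$ is at most $r_j^\gamma$ times the right side of \eqref{est:c1}. Since $E(x,r)\le cX_j$ for $r_{j+1}<r\le r_j$, we conclude by (C2).
\end{proof}

\section{Full regularity for coefficients independent of \texorpdfstring{$u$}{u}}\label{s:full}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We may take $\omu\equiv0$. Then \eqref{mu} bounds $\mu$ in terms of $\Theta$ alone, and \eqref{Zrec} holds without assumption \eqref{G2}. We therefore drop \eqref{G2} from the definition of a good ball. Every point of $\Omega$ is now the centre of a good ball, so $\Omega_u=\Omega$, and the proofs above apply without change.

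In \eqref{m} we now have $m(r)=\Lambda\omx(2r)+\nu r^\sigma$. The only restrictions on $R$ are $R\le1$, $B_{2R}(x_0)\Subset\Omega$, condition \eqref{G1}, and the smallness of $\nu R^\sigma$ and of $\int_0^Rm(r)\,dr/r$. None of them involves $u$ or $f$.
\end{proof}

\appendix
\section{Other forms of the local estimates}

Estimate \eqref{est:c1} directly implies the bounds for $[Du]_{C^{0,\gamma}}$ in \cite[Theorems 2.7 and 2.8]{AB}. The H\"older and Lipschitz bounds of \cite{AB} are written differently from \eqref{est:hold} and \eqref{est:lip}, and we derive them here. As before, the thresholds on the radii do not depend on $u$ when $A$ does not.

\subsection{The H\"older estimate in terms of the oscillation}
If $\nu R^\sigma$ is small in terms of $\data$, then
\begin{equation}\label{cacc}
(e+T)(x_0,R/4)\le c\,R^{-1}\|u-(u)_{B_R}\|_{2;B_R}+c\,(T+F)(x_0,R).
\end{equation}
To prove this, rescale so that $B_R=B_1(0)$ and $(u)_{B_1}=0$. This replaces $\nu$ by $\nu R^\sigma$. Put $U=\|u\|_{2;B_1}$. The bound for $T(0,1/4)$ follows from the proof of Lemma \ref{tail}, which for $\kappa=0$ uses $d$ only to estimate $\|v\|_{2;B}$.

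Let $\eta\in C_c^\infty(B_{1/2};[0,1])$ equal $1$ on $B_{1/4}$, and put $w=\eta u$. By Lemma \ref{key} and density we may test \eqref{weak} with $\varphi=\eta w$. We have
\[
\langle\sA Du,D\varphi\rangle=\big\langle\sA(Dw-u\otimes D\eta),Dw+u\otimes D\eta\big\rangle\ge(2\Lambda)^{-1}|Dw|^2-c|u|^2 .
\]
For $x,y\in B_1$ with $\eta(x)\ge\eta(y)$, let $W=|w(x)-w(y)|+|u(y)||\eta(x)-\eta(y)|$. Then $\eta(x)|u(x)-u(y)|\le W$ and $|\varphi(x)-\varphi(y)|\le\eta(x)W$, so the product $|u(x)-u(y)||\varphi(x)-\varphi(y)|$ is at most $W^2$. Hence $B_1\times B_1$ contributes at most $c\nu(\|Dw\|_{L^2}^2+U^2)$ to the nonlocal term. The other pairs contribute at most $c(\nu U+T)U$. Finally, $|\int f\cdot\varphi|\le cF(\|Dw\|_{L^2}+U)$. For small $\nu$ we obtain $\|Dw\|_{L^2}\le c(U+T+F)$, which proves \eqref{cacc}.

Applying \eqref{est:hold} on $B_{R/4}$ and then \eqref{cacc}, we get
\[
[u]_{C^{0,\beta}(B_{R/8})}\le c\,R^{-\beta}\|u-(u)_{B_R}\|_{2;B_R}+c\,\nu R^{2-2s-\beta}\Tail\big(u-(u)_{B_R};B_R\big)+c\,\bM_{2-\beta}(B_R).
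\]
For $\nu R\le1$, this and \eqref{marc} give the estimate of \cite[Theorem 2.4]{AB}.

\subsection{The Lipschitz estimate with the tail of a fixed ball}
Assume the hypotheses of Theorem \ref{thm:Du}, and evaluate all quantities at the centre $x_0\in\Omega_u$. We show that, for small $\varrho$ and all $R\le\varrho/2$,
\begin{equation}\label{tworadii}
T(R)\le c\,P+c\,\frac R\varrho\,T(\varrho),\qquad P:=e(R)+e(\varrho)+\bI_1(x_0,\varrho).
\end{equation}
Inserting this in \eqref{est:lip} gives the Lipschitz bounds of \cite[Theorems 2.5 and 2.7]{AB}, with $\varrho$ in the role of their radius $r_{x_0}$.

Fix $\alpha\in(0,1)$ with $\alpha+\sigma>1$. Choose $k\ge0$ and $r_0\in(\tau\varrho/2,\varrho/2]$ so that the radii $r_j=\tau^jr_0$ satisfy $r_k=R$. Put $w_j=P+\tau^{\alpha j}T(\varrho)$, and let $S$ be the least constant such that $e_j\le Sw_j$ for all $j\le k$. Lemma \ref{tail} gives $X_0\le cw_0$. Moreover, $\tau^{\alpha(j-1-i)}w_i\le cw_j$ for $i<j$, and $w_i\le w_j$ for $i\ge j$. So \eqref{tele}, \eqref{Xrec}, \eqref{seq1} and \eqref{sums} yield
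\[
e_j\le e_k+c\,\tau^{\alpha j}X_0+c\sum_{i<j}\tau^{\alpha(j-1-i)}b_i+c\sum_{i=j}^{k-1}b_i\le c\,w_j\Big(1+S\int_0^\varrho m(r)\frac{dr}r\Big).
\]
Hence $S\le c$ for small $\varrho$. Lemma \ref{tail} now gives $T(r_{j+1})\le\tau T(r_j)+c\,\tau^{\sigma j}w_j$ for $j<k$. Iterating, and using $\alpha+\sigma>1$, we find $T(r_k)\le cP+c\,\tau^kT(\varrho)$. This is \eqref{tworadii}.

\end{document}
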